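\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varepsilon}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\title{Isolated Singularities of Polyharmonic Inequalities\\ with an Arbitrary Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For all integers $m\ge1$ and $n\ge2$ and every continuous function $f\colon[0,\infty)\to[0,\infty)$, we determine all pointwise a priori bounds, as $x\to0$, for the nonnegative solutions of
\[
0\le-\Delta^mu\le f(u)\quad\text{in}\quad B_2(0)\setminus\{0\}\subset\R^n .
\]
We do the same for a singularity at infinity. This completely answers two questions of Taliaferro. No monotonicity or growth condition is imposed on $f$, and the answer depends on $f$ only through the integrals $\int_t^{2t}f$.

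\medskip
\noindent{\it Keywords}: Isolated singularity; Polyharmonic; Pointwise bound; Blow-up
\end{abstract}

\section{Introduction and results}\label{sec1}

Let $m\ge1$ and $n\ge2$ be integers and let $f\colon[0,\infty)\to[0,\infty)$ be continuous. This paper concerns the $C^{2m}$ nonnegative solutions of
\begin{equation}\label{P}
0\le-\Delta^mu\le f(u)\quad\text{in}\quad B_2(0)\setminus\{0\}\subset\R^n .
\end{equation}
A continuous function $\varphi\colon(0,1)\to(0,\infty)$ is a \emph{pointwise a priori bound}, or simply a \emph{bound}, for \eqref{P} if each such solution satisfies $u(x)=O(\varphi(|x|))$ as $x\to0$. It is \emph{optimal} if it is $O(\psi)$ for every bound $\psi$. Taliaferro \cite{T3} posed the following question.

\medskip
\noindent{\bf Question 1.} Which functions $f$ admit a bound, and which bound is then optimal?

\begin{rem}\label{rem1}
Put $\Gamma(r)=r^{2-n}$ if $n\ge3$ and $\Gamma(r)=\log\frac5r$ if $n=2$. The function $\Gamma(|x|)$ solves \eqref{P} whatever $f$ is. So $\Gamma=O(\varphi)$ for every bound $\varphi$.
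\end{rem}

As in \cite{T3}, we distinguish five cases:
\begin{itemize}
\item[(i)] $m$ is even, or $2m>n$;
\item[(ii)] $m=1$, $n\ge3$;
\item[(iii)] $m=1$, $n=2$;
\item[(iv)] $m$ is odd, $m\ge3$, $2m<n$;
\item[(v)] $m$ is odd, $m\ge3$, $2m=n$.
\end{itemize}
The next two theorems summarize the best earlier results that we know of; see also the monograph \cite{GT}. The first is due to Ghergu, Moradifam and Taliaferro \cite{GMT}, and the second to Taliaferro \cite{T1,T2,T3}.

\begin{thm}\label{thmA}
In case {\rm(i)}, $\Gamma$ is an optimal bound for every $f$.
\end{thm}

\begin{thm}\label{thmB}
{\rm(a)} In case {\rm(ii)} (resp.\ {\rm(iii)}), $\Gamma$ is a bound if $f(t)/t^{n/(n-2)}$ (resp.\ $t^{-1}\log(1+f(t))$) stays bounded as $t\to\infty$. There is no bound if this quotient tends to infinity.

{\rm(b)} In case {\rm(iv)}, let $f(t)=t^\lambda$. If $0\le\lambda<\frac n{n-2m}$, the optimal bound is $\Gamma(r)+r^{-a}$, where $a=\frac{4m(m-1)}{n-\lambda(n-2m)}$. If $\lambda\ge\frac n{n-2m}$, there is no bound.

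{\rm(c)} In case {\rm(v)}, the optimal bound for $f(t)=t^\lambda$ is $\Gamma(r)$ if $0\le\lambda\le\frac{2n-2}{n-2}$, and $\Gamma(r)\log\frac5r$ for larger $\lambda$. For $f(t)=e^{t^\lambda}$ it is $\Gamma(r)^{1/(1-\lambda)}$ if $0<\lambda<1$, and there is no bound if $\lambda\ge1$.
\end{thm}

Outside case (i), then, Question 1 has been answered only for functions $f$ that can be compared pointwise with one of these models. We answer it for all $f$. In cases (ii)--(v) let
\begin{equation}\label{Fk}
F(t)=\int_t^{2t}f(\sigma)\,d\sigma,\qquad
k(q)=\begin{cases}q^{\frac{n-2m}{2m}},&\text{if }2m<n;\\ \log(1+q),&\text{if }2m=n.\end{cases}
\end{equation}
Put $\gamma(r)=r^{2-n}$. For $\vp>0$ and $0<r<1$, define $T_\vp(r)\in(0,\infty]$ by
\begin{equation}\label{T}
T_\vp(r)=\sup\left(\{\Gamma(r)\}\cup\left\{t>0:\ t\le\vp\,\gamma(r)\,k\!\left(\frac{r^{2m}F(t)}{t^2}\right)\right\}\right).
\end{equation}
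It is nondecreasing in $\vp$. Our main results are the following two theorems.

\begin{thm}\label{thmUp}
Suppose one of {\rm(ii)--(v)} holds, and let $u$ be a $C^{2m}$ nonnegative solution of \eqref{P}. There are constants $C=C(m,n)$ and $C_u$ such that, for each $\vp>0$,
\[
u(x)\le C_u\Gamma(|x|)+C\,T_\vp(|x|)\quad\text{for all sufficiently small }|x|.
\]
\end{thm}

\begin{thm}\label{thmLow}
Suppose one of {\rm(ii)--(v)} holds. Let $\varphi\colon(0,1)\to(0,\infty)$ be a continuous function such that, for every $\vp>0$, $T_\vp(r)\ne O(\varphi(r))$ as $r\to0^+$. Then \eqref{P} has a $C^\infty$ positive solution with $u(x)\ne O(\varphi(|x|))$ as $x\to0$.
\end{thm}

Together they describe the set of all bounds:
\begin{equation}\label{iff}
\varphi\text{ is a bound for \eqref{P}}\iff T_\vp=O(\varphi)\text{ for some }\vp>0 .
\end{equation}
The next two theorems draw from \eqref{iff} the answers to the two parts of Question 1.

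\begin{thm}\label{thmEx}
A bound for \eqref{P} exists if and only if, as $t\to\infty$,
\begin{alignat*}{2}
\int_0^tf&=O\bigl(t^{\frac{2n-2}{n-2}}\bigr)&\quad&\text{in case {\rm(ii)}},\\
\log\Bigl(1+\int_0^tf\Bigr)&=O(t)&&\text{in case {\rm(iii)}},\\
\int_0^tf&=o\bigl(t^{\frac{2n-2m}{n-2m}}\bigr)&&\text{in case {\rm(iv)}},\\
\log\Bigl(1+\int_0^tf\Bigr)&=o(t)&&\text{in case {\rm(v)}}.
\end{alignat*}
\end{thm}

\begin{thm}\label{thmOpt}
Suppose one of {\rm(ii)--(v)} holds.

{\rm(a)} An optimal bound exists if and only if there is $\vp_0>0$ such that $T_{\vp_0}(r)$ is finite for small $r$ and $T_{\vp_0}=O(T_\vp)$ for every $\vp>0$. The optimal bounds are then those comparable to $T_{\vp_0}$ near $r=0$.

{\rm(b)} If $n\ge3$, then $\Gamma$ is a bound if and only if $\int_0^tf=O\bigl(t^{2+\frac{2m}{n-2}}\bigr)$ as $t\to\infty$.

{\rm(c)} If $m=1$ and a bound exists, then $\Gamma$ is a bound.
\end{thm}

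Evaluating \eqref{T} for the model functions gives back Theorem \ref{thmB}. For example, in part (b) of that theorem $T_\vp(r)$ is comparable to $\Gamma(r)+\vp^{2m/(n-\lambda(n-2m))}r^{-a}$. Since $C$ in Theorem \ref{thmUp} does not depend on $\vp$, this also gives the estimate $u(x)=o(|x|^{-a})$ of \cite{T3} when $a>n-2$.

On the other hand, no pointwise control of $f$ is needed. If $f$ is integrable, for instance, then $\Gamma$ is a bound, however tall the peaks of $f$ may be. A second new feature is that bounds can exist without any of them being optimal.

\begin{thm}\label{thmNo}
Let $\beta>0$ and suppose {\rm(iv)} (resp.\ {\rm(v)}) holds. Let
\[
f(t)=\frac{t^{n/(n-2m)}}{\log^\beta(e+t)},\quad \theta=\frac{4m(m-1)}{\beta(n-2m)}
\qquad\Bigl(\text{resp. }f(t)=\exp\frac t{\log^\beta(e+t)},\quad\theta=\frac{n-2}\beta\Bigr).
\]
Then $\varphi$ is a bound if and only if $\liminf_{r\to0^+}r^\theta\log\varphi(r)>0$. No bound is optimal.
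\end{thm}

We turn to the exterior problem
\begin{equation}\label{Pinf}
0\le-\Delta^mv\le f(v)\quad\text{in}\quad\R^n\setminus B_{1/2}(0).
\end{equation}
Bounds $\varphi\colon(1,\infty)\to(0,\infty)$ and optimal bounds are defined as before, with $|y|\to\infty$ in place of $x\to0$. The second question of \cite{T3} is this.

\medskip
\noindent{\bf Question 2.} Which functions $f$ admit a bound for \eqref{Pinf}, and which bound is then optimal?
\medskip

Put $\gamma_\infty(r)=r^{2m-2}$. Let $\Gamma_\infty(r)=\gamma_\infty(r)$ if $n\ge3$, and $\Gamma_\infty(r)=\gamma_\infty(r)\log5r$ if $n=2$. In case (i), $\Gamma_\infty$ is an optimal bound for every $f$ \cite{GMT}. Case (iii) was studied in \cite{T2}. Cases (iv) and (v) were studied in \cite{T3} for the model functions above, and case (ii) was left open there. For $r>1$, define $T^\infty_\vp(r)$ by \eqref{T} with $\gamma_\infty,\Gamma_\infty$ in place of $\gamma,\Gamma$.

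\begin{thm}\label{thmInf}
Suppose one of {\rm(ii)--(v)} holds. Theorems \ref{thmUp}, \ref{thmLow} and \ref{thmOpt}{\rm(a)} remain true for \eqref{Pinf} when $\Gamma$, $T_\vp$ and $r\to0^+$ are replaced by $\Gamma_\infty$, $T_\vp^\infty$ and $r\to\infty$. In particular, $\varphi$ is a bound for \eqref{Pinf} if and only if $T^\infty_\vp=O(\varphi)$ for some $\vp>0$.
\end{thm}

\begin{thm}\label{thmInfEx}
In cases {\rm(iii)}, {\rm(iv)} and {\rm(v)}, a bound for \eqref{Pinf} exists if and only if the corresponding condition of Theorem \ref{thmEx} holds. In case {\rm(iii)}, $\Gamma_\infty$ is then optimal.

In case {\rm(ii)}, a bound exists if and only if $\int_0^tf=o(t^{(2n-2)/(n-2)})$ as $t\to\infty$. For $f(t)=t^\lambda$ with $0\le\lambda<\frac n{n-2}$, the optimal bound in this case is $r^{2(n-2)/(n-\lambda(n-2))}$.
\end{thm}

The main difficulty is that $f$ may be very large on very short intervals, so we must show that $u$ cannot linger near any one level. For $m\ge3$ we use the sign of $\dv(\nabla w/|\nabla w|^2)$ for the potential $w$ of $-\Delta^mu$. Formally this is the case $p=0$ of the computation by which Crandall and Zhang \cite{CZ} and Lindqvist and Manfredi \cite{LM} showed that certain Riesz potentials are $p$-superharmonic. For $m=1$, a change of unknown produces a function that is subharmonic where its gradient is large, and we apply the method of sliding cusps of Imbert and Silvestre \cite{IS}. We also use a doubling argument of the kind found in \cite{PQS}, and the classical proof of the boundedness principle for potentials \cite{L}.

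From \cite{GMT} we take Lemma \ref{lemGMT} and the Taylor-corrected kernel. The idea of building large solutions from a sequence of concentrated bumps is Taliaferro's \cite{T3}. For general $f$ the bumps cannot be prescribed in advance, and when $m\ge3$ we obtain them from Schauder's fixed point theorem.

\section{Preliminary results}\label{sec2}

From now on $m$ is odd and $2m\le n$. We write $B_r=B_r(0)$ and $e_1=(1,0,\dots,0)$. The letters $c$ and $C$ denote positive constants that depend only on $m$ and $n$ and may differ at each occurrence. Let
\[
s=n-2m,\qquad K(r)=\begin{cases}r^{-s},&\text{if }s>0;\\ \log\frac2r,&\text{if }s=0,\end{cases}\qquad \omega(r)=r^sK(r),
\]
and write $K(x)=K(|x|)$. Thus $\omega\equiv1$ if $s>0$, and $\omega=K$ if $s=0$. Since $m$ is odd, there is a constant $A>0$ with $-\Delta^m(AK)=\delta_0$. We have
\[
D^2K(x)=\max\{s,1\}\,|x|^{-s-2}\Bigl((s+2)\frac{x\otimes x}{|x|^2}-I\Bigr).
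\]
For $|\xi|\le1$ it follows that $\Delta K-2D^2K(\xi,\xi)\le\max\{s,1\}(4-2m)|x|^{-s-2}$. Hence
\begin{equation}\label{hess}
\Delta K(x)-2D^2K(x)(\xi,\xi)\le-2|x|^{-s-2}\quad\text{if }m\ge3\text{ and }|\xi|\le1 .
\end{equation}

The following is \cite[Lemma 2.4]{GMT}.

\begin{lem}\label{lemGMT}
If $u$ is a $C^{2m}$ nonnegative solution of $-\Delta^mu\ge0$ in $B_2\setminus\{0\}$, then
\[
\int_{B_1}|x|^{2m-2}(-\Delta^mu)\,dx<\infty\quad\text{and}\quad\int_{B_r}u\,dx=O(r^n\Gamma(r))\ \text{ as }r\to0^+ .
\]
\end{lem}

The next two lemmas let us replace pointwise bounds on $f$ by integral bounds. The first is used when $m\ge3$ and the second when $m=1$.

\begin{lem}\label{lemLevel}
Let $\beta,\tau>0$ and $b>4\tau$, and let $U\in C^2(B_{2R})$ satisfy $0\le U\le b$. Suppose that, at each point where $U>3\tau$,
\begin{equation}\label{zero}
\Delta U-2D^2U(\xi,\xi)\le-\beta\quad\text{for all }|\xi|\le1 .
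\end{equation}
Then
\[
\int_{B_R\cap\{U>4\tau\}}f(U)\,dx\le C\Bigl(\frac{R^{n-2}}\beta+\frac{R^n}\tau\Bigr)\int_{4\tau}^bf .
\]
\end{lem}

\begin{proof}
Put $S=\int_{4\tau}^bf$. Let $\Theta$ be the Lipschitz function that vanishes on $[0,3\tau]$, is linear on $[3\tau,4\tau]$, and equals $\int_\sigma^bf$ at $\sigma\in[4\tau,b]$. Then $0\le\Theta\le S$. For $\delta>0$ let $P=|\nabla U|^2+\delta$ and $X=\nabla U/P$. Then $|X|\le P^{-1/2}$, and \eqref{zero} with $\xi=P^{-1/2}\nabla U$ gives
\[
\dv X=\frac{\Delta U-2D^2U(\xi,\xi)}P\le-\frac\beta P\quad\text{where }U>3\tau .
\]
Choose $\zeta\in C_c^\infty(B_{2R})$ with $0\le\zeta\le1$, $\zeta=1$ in $B_R$, and $|\nabla\zeta|\le C/R$. Since $\int\dv(\zeta^2\Theta(U)X)=0$,
\[
-\int\zeta^2\Theta'(U)\frac{|\nabla U|^2}P\le\int\Theta(U)\Bigl(-\frac{\beta\zeta^2}P+\frac{2\zeta|\nabla\zeta|}{\sqrt P}\Bigr)\le\frac S\beta\int|\nabla\zeta|^2 .
\]
As $\Theta'=S/\tau$ on $(3\tau,4\tau)$ and $\Theta'=-f$ on $(4\tau,b)$, we get
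\[
\int_{B_R\cap\{U>4\tau\}}f(U)\frac{|\nabla U|^2}{|\nabla U|^2+\delta}\le CS\Bigl(\frac{R^{n-2}}\beta+\frac{R^n}\tau\Bigr).
\]
We have $D^2U=0$ almost everywhere on $\{\nabla U=0\}$, whereas $\Delta U<0$ on $\{U>4\tau\}$. So these two sets meet in a null set, and the lemma follows on letting $\delta\to0$.
\end{proof}

\begin{lem}\label{lemCusp}
Let $N=2^n$. Suppose $U\in C^2(\ovl{B_1})$ satisfies $0\le U\le N$, $U(0)=1$ and $-\Delta U\le f(U)$, and suppose $\int_{1/4}^Nf\le1$. Then $\int_{B_1}U\ge c$.
\end{lem}

\begin{proof}
For $0\le\sigma\le N$ let
\[
p(\sigma)=\Bigl(1+2\int_{\max\{\sigma,1/4\}}^Nf\Bigr)^{1/2}\in[1,2],\qquad\text{and let}\qquad v(x)=\int_0^{U(x)}\frac{d\sigma}{p(\sigma)} .
\]
Then $U/2\le v\le U$. In the open set $O=B_1\cap\{U>1/4\}$ the function $v$ is $C^2$, and
\begin{equation}\label{sub}
p(U)\Delta v=\Delta U+f(U)|\nabla v|^2\ge0\quad\text{wherever }|\nabla v|\ge1 .
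\end{equation}
Let $\phi(y)=2N|y|^{1/2}$. The map $\nabla\phi$ is a diffeomorphism of $\R^n\setminus\{0\}$. With $\ell=N|y|^{-3/2}$, the eigenvalues of $D^2\phi(y)$ are $-\ell/2$ (once) and $\ell$. On $O\cap\{\nabla v\ne0\}$ define the $C^1$ map
\[
Z(x)=x-(\nabla\phi)^{-1}(\nabla v(x)).
\]

Let $\delta=(8N)^{-2}$, and take $z\in B_\delta$ with $U(z)<1/4$. The function $v-\phi(\cdot-z)$ is at least $1/4$ at the origin, less than $1/4$ at $z$, and negative on $\partial B_1$. So it attains its maximum over $\ovl{B_1}$ at a point $x\in O\setminus\{z\}$. There $\nabla v(x)=\nabla\phi(x-z)$, whence $Z(x)=z$ and $|\nabla v(x)|\ge N/\sqrt2\ge1$.

The matrix $H=D^2\phi(x-z)-D^2v(x)$ is positive semidefinite, and by \eqref{sub} its trace is at most $n\ell$. Hence $\det H\le\ell^n$ and
\[
|\det DZ(x)|=\frac{\det H}{|\det D^2\phi(x-z)|}\le2 .
\]
The area formula now gives $|B_\delta\cap\{U<1/4\}|\le2|O|$. Therefore $|B_\delta|\le3|B_1\cap\{U\ge1/4\}|\le12\int_{B_1}U$.
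\end{proof}

All our upper bounds come from the following local estimate.

\begin{lem}\label{lemLoc}
There is a constant $C_0=C_0(m,n)$ with the following property. Let $U\in C^{2m}(\ovl{B_1})$ be a nonnegative solution of $0\le-\Delta^mU\le f(U)$, and put
\[
M=\int_{B_1}(-\Delta^mU),\qquad\Lambda=M+\int_{B_1}U .
\]
If $U(0)>C_0\Lambda$, then there is a number $t$ such that
\[
c\,U(0)\le t\le CM\,k\bigl(F(t)/t^2\bigr).
\]
\end{lem}

\begin{proof}
Let $g=-\Delta^mU$ and $w(x)=A\int_{B_1}K(x-y)g(y)\,dy$. The kernel is positive for $x,y\in B_1$, and $\int_{B_1}w\le CM$. The function $h=U-w$ satisfies $\Delta^mh=0$ in $B_1$ and $\int_{B_1}|h|\le C\Lambda$. By interior estimates,
\begin{equation}\label{h}
|h|+|D^2h|\le C\Lambda\quad\text{in }\ovl{B_{1/2}} .
\end{equation}
In particular $M>0$ if $C_0$ is large.

Let $x_0$ maximize $(\frac12-|x|)^nU(x)$ over $\ovl{B_{1/2}}$, and put $d=\frac12-|x_0|$ and $T=U(x_0)$. Then
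\begin{equation}\label{doub}
T\ge(2d)^{-n}U(0)>C_0(2d)^{-n}\Lambda\qquad\text{and}\qquad U\le2^nT\ \text{ in }B_{d/2}(x_0).
\end{equation}
We shall fix a small constant $\eta\in(0,\frac1{16})$ first and $C_0$ afterwards. Define $\tau$ and $\rho$ by
\begin{equation}\label{rho}
\tau=\eta T=AMK(\rho),
\end{equation}
and write $\omega=\omega(\rho)$. By \eqref{doub}, $K(\rho)\ge\eta C_0A^{-1}(2d)^{-n}$, while $K(d/4)\le Cd^{-n}$. So by taking $C_0$ large we may assume that $\rho\le d/4$, that $\rho$ is as small as we wish, and that $\rho^2\omega\le1\le\omega$. By \eqref{h} we may also assume
\begin{equation}\label{hsmall}
|h|\le\tau\quad\text{and}\quad|\Delta h-2D^2h(\xi,\xi)|\le\tau\qquad\text{in }\ovl{B_{1/2}},\text{ for }|\xi|\le1 .
\end{equation}
We claim that
\begin{equation}\label{claim}
T^2\le C\rho^{2m}\omega^2S,\quad\text{where}\quad S=\int_{4\tau}^{2^nT}f .
\end{equation}

\medskip
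\noindent{\bf Case 1.} Suppose $m=1$. For every $y$, the mean of $K(\cdot-y)$ over $B_\rho(x_0)$ is at most $CK(\rho)$. By \eqref{rho} and \eqref{hsmall}, the mean of $U$ over this ball is at most $C\eta T$, with $C$ independent of $\eta$. If $\rho^2S\le T^2$, then Lemma \ref{lemCusp} applies to $U(x_0+\rho\,\cdot)/T$, with the nonlinearity $\sigma\mapsto\rho^2f(T\sigma)/T$, and shows that this mean is at least $cT$. For small $\eta$ this is impossible, so \eqref{claim} holds.

\medskip
\noindent{\bf Case 2.} Suppose $m\ge3$. By \eqref{rho} and \eqref{hsmall},
\begin{equation}\label{near}
A\int_{B_\rho(x)}K(x-y)g(y)\,dy\ge U(x)-2\tau\quad\text{for }x\in B_{1/2}.
\end{equation}
The function $r^{s+2}K(r)$ increases on $(0,1]$. Hence $|x-y|^{-s-2}\ge K(x-y)/(\rho^2\omega)$ for $|x-y|<\rho$, and \eqref{near} gives
\[
A\int_{B_1}\frac{g(y)\,dy}{|x-y|^{s+2}}\ge\frac\tau{\rho^2\omega}\quad\text{if }x\in B_{1/2}\text{ and }U(x)>3\tau .
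\]
Since $s+2<n$, we may differentiate $w$ twice under the integral sign. By \eqref{hess} and \eqref{hsmall}, $U$ satisfies \eqref{zero} at these points with $\beta=\tau/(\rho^2\omega)$. Lemma \ref{lemLevel} and \eqref{doub} yield
\[
\int_{B_R(x_0)\cap\{U>4\tau\}}g\le CR^{n-2}\rho^2\omega S/\tau\quad\text{for }0<R\le\rho .
\]
Summing over the annuli $2^{-j-1}\rho\le|y-x_0|<2^{-j}\rho$ and using $s<n-2$, we obtain
\begin{equation}\label{high}
\int_{B_\rho(x_0)\cap\{U>4\tau\}}K(x_0-y)g(y)\,dy\le C\rho^nK(\rho)\,\omega S/\tau=C\rho^{2m}\omega^2S/\tau .
\end{equation}

Next let $E=\ovl{B_\rho(x_0)}\cap\{U\le4\tau\}$. If $E$ is not empty, let $x'$ be a point of $E$ nearest to $x_0$. For $y\in E$ we have $|x'-y|\le2|x_0-y|$, and so $K(x_0-y)\le2^{s+1}K(x'-y)$. Thus
\begin{equation}\label{low}
A\int_EK(x_0-y)g(y)\,dy\le2^{s+1}w(x')\le5\cdot2^{s+1}\tau .
\end{equation}
Choose $\eta$ so that $(2+5\cdot2^{s+1})\eta\le\frac12$. Then \eqref{near} at $x=x_0$, \eqref{high} and \eqref{low} give \eqref{claim}.

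\medskip
The interval $[4\tau,2^nT]$ is covered by at most $C$ intervals $[t,2t]$ with $4\tau\le t\le2^nT$. By \eqref{claim}, one of them satisfies $q:=F(t)/t^2\ge c\rho^{-2m}\omega^{-2}$. If $s>0$, this gives $K(\rho)\le Ck(q)$. If $s=0$, it gives $q\ge2/\rho$ because $\rho$ is small, and again $K(\rho)\le k(q)$. By \eqref{rho},
\[
4\eta\,U(0)\le t\le2^nT\le CMk(q).\qedhere
\]
\end{proof}

The remaining lemmas serve to construct large solutions.

\begin{rem}\label{remTilde}
Let $J\subset(0,\infty)$ be a compact interval with $\int_Jf>0$. There are $\kappa>0$ and a nonnegative $\tilde f\in C^\infty(\R)$, supported in $J$, such that
\[
\int\tilde f\ge\frac12\int_Jf\qquad\text{and}\qquad\tilde f(\sigma)\le f(\sigma')\ \text{ whenever }\sigma'\ge0\text{ and }|\sigma-\sigma'|\le\kappa .
\]
To see this, restrict $(f-\delta)_+$, with $\delta$ small, to a slightly smaller interval, mollify, and use the local uniform continuity of $f$.
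\end{rem}

\begin{lem}\label{lemG}
Suppose $m\ge3$. If $C_*=C_*(m,n)$ is large, then the kernel
\[
G(x,y)=A\Bigl[K(x-y)-\sum_{|\alpha|\le2m-3}\frac{(-y)^\alpha}{\alpha!}D^\alpha K(x)\Bigr]+C_*|y|^{2m-2}|x|^{2-n}\qquad(x,y\ne0)
\]
is positive and homogeneous of degree $-s$ in $(x,y)$. The difference $G(x,y)-AK(x-y)$ is smooth and is annihilated by both $\Delta_x^m$ and $\Delta_y^m$. Moreover
\begin{equation}\label{Gbound}
G(x,y)\le C|y|^{2m-2}|x|^{2-n}\quad\text{if}\quad10|x-y|\ge\max\{|x|,|y|\}.
\end{equation}
\end{lem}

\begin{proof}
The homogeneity and the assertions about $G-AK$ are read off from the formula. So we may assume $|y|=1$. Uniformly in $y$, the bracket is $O(|x|^{2-n})$ as $x\to0$, and by Taylor's theorem also as $|x|\to\infty$. It is continuous elsewhere, except at $x=y$, where it tends to $+\infty$. This gives the positivity and \eqref{Gbound}.
\end{proof}

\begin{lem}\label{lemBump}
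Suppose $m\ge3$, and let $\mathcal G(x,y)$ be either $G(x,y)$ or $G(y,x)$. There is a constant $C_1=C_1(m,n)$ with the following property. Let $t>0$ satisfy $q:=F(t)/t^2\ge C_1$, and let $h\in C^\infty(\ovl{B_{1/4}(e_1)})$ be nonnegative with $\|h\|_{C^2}\le t/2$. Then there are $\kappa>0$ and a nonnegative $g\in C_c^\infty(B_{1/8}(e_1))$ such that, with $U=h+\int\mathcal G(\cdot,y)g(y)\,dy$,
\begin{gather}
\int g\le\frac{Ct}{k(q)},\qquad U(e_1)\ge ct,\label{b1}\\
g(x)\le f(U(x)+\sigma)\quad\text{for }x\in\supp g\text{ and }0\le\sigma\le\kappa .\label{b2}
\end{gather}
\end{lem}

\begin{proof}
Define $\rho$ by $\rho^{2m}q=L$, where the constant $L=L(m,n)$ will be fixed in Step 3. Until then all constants are independent of $L$. By choosing $C_1$ after $L$, we can make $\rho$ as small as we wish. Write $\omega=\omega(\rho)\ge1$ and $b=t/\omega$, and let $\langle\,\cdot\,\rangle$ denote the mean over $B_1$.

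\medskip
\noindent{\bf Step 1.} Let $\mu\in C(\ovl{B_2})$ be nonnegative with $\int\mu=1$. For $z\in\ovl{B_2}$ put
\[
V_\mu(z)=\rho^s\int\mathcal G(e_1+\rho z,e_1+\rho y)\mu(y)\,dy=A\int K(z-y)\mu(y)\,dy+\ell+R_\mu(z),
\]
where $\ell=0$ if $s>0$ and $\ell=A\log\frac1\rho$ if $s=0$. By Lemma \ref{lemG}, $|R_\mu|\le C\rho^s$ and $|\nabla R_\mu|+|D^2R_\mu|\le C\rho$. For small $\rho$ it follows that $V_\mu\ge c\omega$ and $\langle V_\mu\rangle\le C\omega$.

Given $\tau\in[t,2t]$, define
\[
u_\mu(z)=h(e_1+\rho z)+a_\mu V_\mu(z),
\]
where the number $a_\mu$ is chosen so that $\langle u_\mu\rangle=\tau$. Then $cb\le a_\mu\le Cb$. The first and second derivatives of $h(e_1+\rho z)$ are at most $\rho t=\rho\omega b$, and $\rho\omega$ is small. Using \eqref{hess} with $\xi=0$, we get
\begin{equation}\label{umu}
-\Delta u_\mu\ge cb\ \text{ in }B_2,\qquad\int_{B_2}\bigl(|\nabla u_\mu|+|\Delta u_\mu|\bigr)\le Cb .
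\end{equation}

Let $W=(u_\mu-\tau)/b$. Testing the first inequality of \eqref{umu} with a fixed nonnegative function in $C_c^\infty(B_1)$ gives $\int_{B_1}|W|\ge c$. Since $\langle W\rangle=0$, both $\int_{B_1}W_+$ and $\int_{B_1}W_-$ are at least $c$. By the Sobolev--Poincar\'e inequality, $\|W\|_{L^{n/(n-1)}(B_1)}\le C$. So by H\"older's inequality there is $\nu=\nu(m,n)\in(0,\frac12)$ such that
\begin{equation}\label{twosets}
|B_1\cap\{u_\mu>\tau+\nu b\}|\ge\nu\quad\text{and}\quad|B_1\cap\{u_\mu<\tau-\nu b\}|\ge\nu .
\end{equation}

\noindent{\bf Step 2.} At most $t/(\nu b)$ subintervals of length $2\nu b$ suffice to cover $[t,2t]$. So we can fix $\tau$ in such a way that $J=[\tau-\nu b,\tau+\nu b]\subset[t,2t]$ and $\int_Jf\ge\nu bF(t)/t$. Take $\tilde f$ and $\kappa$ from Remark \ref{remTilde}, and put $S=\int\tilde f$ and $\Theta(\sigma)=\int_{-\infty}^\sigma\tilde f$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$.

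The function $\Theta(u_\mu)$ equals $S$ on the first set in \eqref{twosets} and $0$ on the second. Poincar\'e's inequality therefore gives
\[
\int\chi\tilde f(u_\mu)|\nabla u_\mu|\ge\int_{B_1}|\nabla\Theta(u_\mu)|\ge cS .
\]
On the other hand, by \eqref{umu},
\[
\int\chi\tilde f(u_\mu)|\nabla u_\mu|^2=-\int\Theta(u_\mu)\,(\chi\Delta u_\mu+\nabla\chi\cdot\nabla u_\mu)\le CSb .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{I}
I(\mu):=\int\chi\tilde f(u_\mu)\ge\frac{cS}b\ge\frac{cF(t)}t .
\end{equation}

\noindent{\bf Step 3.} By \eqref{I}, the probability densities $\mathcal S\mu=\chi\tilde f(u_\mu)/I(\mu)$ are bounded by a number $B$ that does not depend on $\mu$. So $\mathcal S$ maps the nonempty closed convex set
\[
\Bigl\{\mu\in C(\ovl{B_2}):\ 0\le\mu\le B,\ \int\mu=1\Bigr\}
\]
into itself. It is continuous there, and its image is bounded in $C^1(\ovl{B_2})$. By Schauder's theorem it has a fixed point $\mu$. Since $\mu\in C^j_c(B_2)$ implies $u_\mu\in C^{j+1}$, we have $\mu\in C_c^\infty(B_2)$.

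Define $g(e_1+\rho z)=a_\mu\rho^{-2m}\mu(z)$. Then $U(e_1+\rho z)=u_\mu(z)$, and by \eqref{I},
\[
g\le\frac{Cbt}{\rho^{2m}F(t)}\tilde f(U)\le\frac CL\tilde f(U).
\]
We fix $L$ so that $C/L\le1$, and \eqref{b2} follows from Remark \ref{remTilde}. Also $U(e_1)\ge a_\mu V_\mu(0)\ge ct$ and $\int g=a_\mu\rho^s\le Ct/K(\rho)$. Finally $K(\rho)\ge ck(q)$, because $\rho^{2m}q=L$ and $q$ is large. This proves \eqref{b1}.
\end{proof}

When $m=1$, the bump can be written down explicitly.

\begin{lem}\label{lemBump1}
Suppose $m=1$. There are positive constants $L$ and $c_1$, depending only on $n$, with the following property. Let $t>0$ satisfy $q:=F(t)/t^2\ge1$, and let $Lt/k(q)\le a\le c_1t$. Let $h$ be harmonic in $B_{1/4}(e_1)$ with $|h|+|\nabla h|\le t/8$, and suppose that $V=h+aK(\cdot-e_1)$ is positive there. Then there is a positive $U\in C^\infty(B_{1/4}(e_1))$ such that
\[
0\le-\Delta U\le f(U),\qquad U(e_1)\ge t/2,\qquad U=V\ \text{ outside }B_{1/8}(e_1).
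\]
\end{lem}

\begin{proof}
We first construct a smooth, nondecreasing, concave function $\psi$ such that $\psi(\sigma)=\sigma$ for $\sigma\le t/2$, $\psi$ is constant on $[5t,\infty)$, and
\begin{equation}\label{psi}
-\psi''\le2f(\psi)/F(t)\quad\text{on }(0,\infty).
\end{equation}
Take $\tilde f$ and $\kappa$ from Remark \ref{remTilde} with $J=[t,2t]$, and put $\tilde F=\int\tilde f$. Let $t_1$ maximize $\int_t^\sigma\tilde f-\tilde F(\sigma-t)/(2t)$ over $\sigma\in[t,2t]$. Then
\[
S:=\int_t^{t_1}\tilde f\ge\frac{\tilde F}2\ge\frac{F(t)}4\qquad\text{and}\qquad\int_\sigma^{t_1}\tilde f\ge\frac{S(t_1-\sigma)}{2t}\ \text{ for }t\le\sigma\le t_1 .
\]
Hence the increasing solution of
\[
\psi_0'=\Bigl(\frac1S\int_{\psi_0}^{t_1}\tilde f\Bigr)^{1/2},\qquad\psi_0(t)=t,
\]
reaches the value $t_1$, with zero slope, at or before the point $t+2\sqrt{2t(t_1-t)}<4t$. Extend $\psi_0$ by the identity to the left and by $t_1$ to the right. Then $\psi_0\in C^{1,1}(\R)$, $0\le\psi_0'\le1$, and $0\le-\psi_0''\le2\tilde f(\psi_0)/F(t)$ almost everywhere. Let $\psi$ be the convolution of $\psi_0$ with an even mollifier of radius $\frac12\min\{\kappa,t\}$. By Remark \ref{remTilde} it satisfies \eqref{psi}, and the other properties are clear.

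Put $U=\psi(V)$. This function is constant near $e_1$, so it is smooth and $U(e_1)\ge t/2$. If $c_1$ is small, then $V<t/2$, and hence $U=V$, outside $B_{1/8}(e_1)$. Away from $e_1$ we have $-\Delta U=-\psi''(V)|\nabla V|^2$. By \eqref{psi} it remains to show that $|\nabla V|^2\le F(t)/2=t^2q/2$ wherever $V\le5t$.

At such a point $x$, the distance $d=|x-e_1|$ satisfies $K(d)\le6t/a\le6k(q)/L$. If $s>0$, then
\[
a|K'(d)|=saK(d)/d\le6st\,(6/L)^{1/s}\sqrt q .
\]
If $s=0$ and $L\ge12$, then
\[
a|K'(d)|=\tfrac a2e^{K(d)}\le\tfrac a2\sqrt{1+q}\le c_1t\sqrt q .
\]
In both cases $a|K'(d)|\le\frac12t\sqrt q$ when $L$ is large and $c_1$ is small. Therefore $|\nabla V|\le\frac58t\sqrt q$, which suffices.
\end{proof}

\section{Proofs when the singularity is at the origin}\label{sec3}

This section contains the proofs of Theorems \ref{thmUp}--\ref{thmNo}. Note that if $u$ satisfies \eqref{P}, then $u(x+r\,\cdot)$ satisfies the same inequality with $r^{2m}f$ in place of $f$.

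\begin{proof}[Proof of Theorem \ref{thmUp}]
Let $r=|x|<\frac12$ and $U(\xi)=u(x+r\xi/2)$ for $|\xi|\le1$. Define $M$ and $\Lambda$ as in Lemma \ref{lemLoc}. Since $M=(r/2)^{2m-n}\int_{B_{r/2}(x)}(-\Delta^mu)$, Lemma \ref{lemGMT} gives
\begin{equation}\label{ML}
M=o(\gamma(r))\quad\text{and}\quad\Lambda=O(\Gamma(r))\qquad\text{as }x\to0 .
\end{equation}
By Lemma \ref{lemLoc}, either $u(x)\le C_0\Lambda\le C_u\Gamma(r)$, or $u(x)\le Ct$ for some $t$ with $t\le CMk(r^{2m}F(t)/t^2)$. For small $r$ we have $CM\le\vp\gamma(r)$, and then $t\le T_\vp(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLow}]
By Remark \ref{rem1} we may assume $\Gamma=O(\varphi)$. Then $T_\vp/(\varphi+\Gamma)$ is unbounded near $0$ for every $\vp$. So for each $\vp_j\in(0,1)$ there are an arbitrarily small $r_j$ and a number $t_j$ such that
\begin{equation}\label{seq}
\frac{\varphi(r_j)+\Gamma(r_j)}{\vp_j}<t_j\le\vp_j\gamma(r_j)k(q_j),\quad\text{where}\quad q_j=\frac{r_j^{2m}F(t_j)}{t_j^2}.
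\end{equation}
Since $\gamma\le\Gamma$, this implies $k(q_j)\ge\vp_j^{-2}$.

We choose $\vp_j\le2^{-j}\vp_*$, where $\vp_*=\vp_*(m,n)$ is small, and then $r_j\le r_{j-1}/4$, with $r_0=1$. Put $x_j=r_je_1$. The balls $B_{r_j/2}(x_j)$ are disjoint. It suffices to construct a $C^\infty$ positive solution with $u(x_j)\ge ct_j$ for all $j$, because then $u(x_j)/\varphi(r_j)\to\infty$.

\medskip
\noindent{\bf Case 1.} Suppose $m\ge3$, and let $\mathcal G=G$. By \eqref{Gbound},
\begin{equation}\label{G1}
\mathcal G(\xi,y)\le C\gamma(|\xi|)\quad\text{for }y\in B_{1/8}(e_1)\text{ and }\xi\notin B_{1/4}(e_1).
\end{equation}
We define inductively $\vp_j$, $r_j$, $t_j$, numbers $\kappa_j>0$, nonnegative functions $g_j\in C_c^\infty(B_{1/8}(e_1))$ with $\int g_j\le C\vp_j\gamma(r_j)$, and
\[
v_j(x)=\int\mathcal G(x/r_j,y)g_j(y)\,dy .
\]
Any such $v_j$ satisfies $-\Delta^mv_j(x)=r_j^{-2m}g_j(x/r_j)$ in $\R^n\setminus\{0\}$. Since $\gamma$ is a power, \eqref{G1} gives
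\begin{equation}\label{vj}
0\le v_j(x)\le C\vp_j\gamma(|x|)\quad\text{outside }B_{r_j/4}(x_j).
\end{equation}

Suppose the objects with index less than $j$ have been defined. Choose $\vp_j$ so small that the right side of \eqref{vj} is at most $2^{-j}\kappa_i$ in $B_{r_i/4}(x_i)$ for each $i<j$. Then choose $r_j$ and $t_j$ as in \eqref{seq}.

The function $h(\xi)=\sum_{i<j}v_i(r_j\xi)$ satisfies $\Delta^mh=0$ in $B_{1/2}(e_1)$, and by \eqref{vj} also $0\le h\le C\gamma(r_j)$ there. Its $C^2$ norm in $B_{1/4}(e_1)$ is thus at most $C\gamma(r_j)\le C\vp_jt_j\le t_j/2$. Also $q_j\ge C_1$, because $\vp_*$ is small. Lemma \ref{lemBump}, applied with $r_j^{2m}f$ in place of $f$, now provides $g_j$ and $\kappa_j$. The required bound on $\int g_j$ follows from \eqref{b1} and \eqref{seq}.

Let $u=\sum_jv_j$. By \eqref{vj} and interior estimates, the series converges in $C^\infty(\R^n\setminus\{0\})$. Its sum is positive, and $u(x_j)\ge ct_j$ by \eqref{b1}. On the set $r_j\supp g_j$ we have $0\le\sum_{i>j}v_i\le\kappa_j$, so \eqref{b2} gives $0\le-\Delta^mu\le f(u)$ there. Outside these sets $\Delta^mu=0$.

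\medskip
\noindent{\bf Case 2.} Suppose $m=1$. Let $\mathcal G(x,y)=|x-y|^{2-n}$ if $n\ge3$, and $\mathcal G(x,y)=\log\frac5{|x-y|}$ if $n=2$. For $r=r_j$ this kernel has the following two properties.
\begin{itemize}
\item[(A)] In the domain of \eqref{P}, the function $r^s\gamma(r)\mathcal G(x,re_1)$ is positive, and it is harmonic for $x\ne re_1$. It is at most $C\Gamma(|x|)$ outside $B_{r/4}(re_1)$.
\item[(B)] The function $r^s\mathcal G(r\xi,re_1)-K(\xi-e_1)$ is harmonic in $B_{1/2}(e_1)$, and its absolute value there is at most $C\Gamma(r)/\gamma(r)$.
\end{itemize}
With $L$ as in Lemma \ref{lemBump1}, put
\[
a_j=L\vp_j\gamma(r_j),\qquad V(x)=\sum_ja_jr_j^s\,\mathcal G(x,x_j).
\]
By (A), $V$ is positive, and it is harmonic away from the points $x_j$. By (A) and (B),
\[
V(r_j\xi)=a_jK(\xi-e_1)+h_j(\xi)\quad\text{in }B_{1/2}(e_1),
\]
where $h_j$ is harmonic and $|h_j|\le C\Gamma(r_j)\le C\vp_jt_j$. By \eqref{seq}, $Lt_j/k(q_j)\le a_j\le L\vp_j^2t_j$.

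Since $\vp_*$ is small, Lemma \ref{lemBump1} applies with $r_j^2f$ in place of $f$, and yields functions $U_j$. Let $u(x)=U_j(x/r_j)$ in $B_{r_j/4}(x_j)$, and let $u=V$ elsewhere. Then $u$ is a $C^\infty$ positive solution of \eqref{P} with $u(x_j)\ge t_j/2$.
\end{proof}

\begin{rem}\label{remCont}
Bounds are required to be continuous, whereas $T_\vp$ need not be. This causes no difficulty. The functions $\gamma$ and $\Gamma$ change by a bounded factor when $r$ is doubled, and $k(4^mq)\le Ck(q)$. So there is a constant $C_2=C_2(m,n)$ such that
\[
T_{\vp/C_2}(r')\le C_2T_\vp(r)\quad\text{for }\tfrac12\le r'/r\le2 .
\]
Suppose $T_\vp(r)$ is finite for all small $r$. Near $r=0$, let $\varphi_\vp$ be the piecewise linear function that agrees with $T_{\vp/C_2}$ at the integer powers of $2$, and extend it continuously to a positive function on $(0,1)$. Then $C_2^{-1}T_{\vp/C_2^2}\le\varphi_\vp\le C_2T_\vp$ near $0$. By \eqref{iff}, $\varphi_\vp$ is a bound, and $\varphi_\vp=O(T_\vp)$.
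\end{rem}

\begin{proof}[Proof of Theorem \ref{thmEx}]
We have $F(t)\le\int_0^{2t}f$ and $\int_0^tf=\sum_{j\ge1}F(2^{-j}t)$. So each growth condition on $\int_0^tf$ in Section \ref{sec1} is equivalent to the same condition on $F$. By \eqref{iff} and Remark \ref{remCont}, a bound exists if and only if, for some $\vp$, $T_\vp(r)$ is finite for all small $r$.

If $s>0$, the inequality in \eqref{T} can be written as
\begin{equation}\label{thr}
\frac{F(t)}{t^{p}}\ge\bigl(\vp r^s\gamma(r)\bigr)^{-2m/s},\quad\text{where}\quad p=\frac{2n-2m}{n-2m}.
\end{equation}
In this case let $\ell=\limsup_{t\to\infty}F(t)/t^p$, and let $\ell_\vp(r)$ be the right side of \eqref{thr}. If $s=0$, let $\ell_\vp(r)=(\vp\gamma(r))^{-1}$ and
\[
\ell=\limsup_{t\to\infty}\frac{\log(1+F(t))}t=\limsup_{t\to\infty}\frac{k(r^{2m}F(t)/t^2)}t .
\]
In both cases $T_\vp(r)$ is finite if $\ell<\ell_\vp(r)$, and infinite if $\ell>\ell_\vp(r)$. Also, $\ell_\vp(r)$ is a negative power of $\vp r^s\gamma(r)$.

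Now $r^s\gamma(r)=r^{2-2m}$. When $m=1$ this is constant, and the criterion is $\ell<\infty$. When $m\ge3$ it tends to infinity as $r\to0^+$, and the criterion is $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOpt}]
(a) Let $\varphi$ be optimal. By \eqref{iff}, $T_{\vp_0}=O(\varphi)$ for some $\vp_0$. For $\vp\le\vp_0$, Remark \ref{remCont} gives $\varphi=O(\varphi_\vp)=O(T_\vp)$. So $\vp_0$ has the stated property.

Conversely, suppose $\vp_0$ has this property. By \eqref{iff}, every bound $\psi$ satisfies $T_{\vp_0}=O(\psi)$. Hence the bound $\varphi_{\vp_0}$ is optimal and comparable to $T_{\vp_0}$. Any two optimal bounds are comparable.

(b) Here $\gamma=\Gamma$ and $r^{-2m}=\Gamma(r)^{2m/(n-2)}$. Suppose $T_\vp\le B\Gamma$ for small $r$. Then $t=2B\Gamma(r)$ violates the inequality in \eqref{T}, so $r^{2m}F(t)/t^2$ is bounded. This means that $F(t)=O(t^{2+2m/(n-2)})$.

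Conversely, suppose $F(t)\le Bt^{2+2m/(n-2)}$ for $t\ge1$. Since $s\le n-2$, there is a constant $B'$ such that
\[
k\bigl(r^{2m}F(t)/t^2\bigr)\le k\bigl(B(t/\Gamma(r))^{2m/(n-2)}\bigr)\le B't/\Gamma(r)\quad\text{for }t\ge\Gamma(r).
\]
Thus $T_\vp=\Gamma$ when $\vp<1/B'$.

(c) For $n\ge3$ this follows from (b) and Theorem \ref{thmEx}. For $n=2$, Theorem \ref{thmEx} gives a constant $B$ with $\log(1+r^2F(t)/t^2)\le Bt$ for $t\ge1$ and $r<1$. So $T_\vp=\Gamma$ when $\vp<1/B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNo}]
In case (iv), $F(t)/t^p$ is comparable to $\log^{-\beta}t$ for large $t$. By \eqref{thr}, $\log T_\vp(r)$ is comparable to $\vp^{2m/(\beta s)}r^{-\theta}$.

In case (v), $k(r^nF(t)/t^2)$ is comparable to $t\log^{-\beta}t$ when $r$ is small and $t\ge\Gamma(r)$. So $\log T_\vp(r)$ is comparable to $\vp^{1/\beta}r^{-\theta}$.

Both statements hold for $r$ small depending on $\vp$, with constants independent of $\vp$. The description of the bounds now follows from \eqref{iff}. In particular, if $\varphi$ is a bound, then $\varphi(r)\to\infty$ and $\sqrt\varphi$ is also a bound. So $\varphi$ is not optimal.
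\end{proof}

\section{Proofs when the singularity is at infinity}\label{sec4}

Here we prove Theorems \ref{thmInf} and \ref{thmInfEx}.

\begin{proof}[Proof of Theorem \ref{thmInf}]
The proofs of Theorems \ref{thmUp}, \ref{thmLow} and \ref{thmOpt}(a) and Remark \ref{remCont} use only the following facts about the singular point:
\begin{itemize}
\item $\gamma$ is a power of $r$, $\gamma\le\Gamma$, $\Gamma$ changes by a bounded factor when $r$ is doubled, and $\Gamma(|x|)$ is a positive solution of $\Delta^mu=0$;
\item the estimates \eqref{ML};
\item the estimate \eqref{G1} when $m\ge3$, and properties (A) and (B) when $m=1$.
\end{itemize}
We repeat those proofs with $\gamma_\infty$ and $\Gamma_\infty$, with the domain of \eqref{Pinf}, and with $r_j\ge4r_{j-1}$. The facts in the first item are clear for $\gamma_\infty$ and $\Gamma_\infty$. We check the others.

Let $v$ be a $C^{2m}$ nonnegative solution of \eqref{Pinf}. Its Kelvin transform $u(x)=|x|^{2m-n}v(y)$, where $y=x/|x|^2$, satisfies $\Delta^mv(y)=|x|^{n+2m}\Delta^mu(x)$; see \cite[Section 1]{GMT}. So Lemma \ref{lemGMT} applies to $u$. After a change of variables it gives
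\[
\int_{|y|>1}|y|^{2-n}(-\Delta^mv)\,dy<\infty\quad\text{and}\quad\int_{r/2<|y|<3r/2}v\,dy=O\bigl(r^n\Gamma_\infty(r)\bigr)\ \text{ as }r\to\infty .
\]
For $U(\xi)=v(y+r\xi/2)$ with $r=|y|$, it follows that $M=o(r^{2m-n}r^{n-2})=o(\gamma_\infty(r))$ and $\Lambda=O(\Gamma_\infty(r))$. This is \eqref{ML}.

If $m\ge3$, take $\mathcal G(x,y)=G(y,x)$, as Lemma \ref{lemBump} permits. Then \eqref{Gbound} gives \eqref{G1} with $\gamma_\infty$.

If $m=1$ and $n\ge3$, keep $\mathcal G(x,y)=|x-y|^{2-n}$. Here $\gamma_\infty=\Gamma_\infty=1$, and (A) and (B) are immediate.

If $m=1$ and $n=2$, take
\[
\mathcal G(x,y)=\log\frac{5|x||y|}{|x-y|}.
\]
For $|x|\ge\frac12$ and $|y|\ge1$ this is positive, since $|x-y|\le3|x||y|$. It is at most $\log20|x|\le C\Gamma_\infty(|x|)$ when $|x-y|\ge|y|/4$. This gives (A). Property (B) holds because $\mathcal G(r\xi,re_1)-K(\xi-e_1)=\log(5r|\xi|/2)$.
\end{proof}

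\begin{proof}[Proof of Theorem \ref{thmInfEx}]
We argue as in the proof of Theorem \ref{thmEx}, now with $r^s\gamma_\infty(r)=r^{n-2}$. When $n=2$ this is constant, and the criterion for a bound is $\ell<\infty$. When $n\ge3$ it tends to infinity as $r\to\infty$, and the criterion is $\ell=0$.

If $n=2$ and $\ell<\infty$, there is a constant $B$ such that
\[
\log\bigl(1+r^2F(t)/t^2\bigr)\le2\log r+\log(1+F(t))\le Bt\quad\text{for }r>1\text{ and }t\ge\Gamma_\infty(r).
\]
So $T_\vp^\infty=\Gamma_\infty$ when $\vp<1/B$, and $\Gamma_\infty$ is optimal.

Finally, suppose (ii) holds and $f(t)=t^\lambda$ with $0\le\lambda<\frac n{n-2}$. By \eqref{thr}, with $\gamma_\infty$ in place of $\gamma$, we have for large $r$
\[
T^\infty_\vp(r)=C(n,\lambda)\bigl(\vp r^{n-2}\bigr)^{\frac2{n-\lambda(n-2)}} .
\]
The last assertion now follows from Theorem \ref{thmInf}.
\end{proof}

\end{document}
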